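\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\St}{\mathcal S}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\osc}{\operatorname{Osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cadlag}{c\`adl\`ag}

\title{STOCHASTIC INTEGRATORS AND $p$-VARIATION:\\
A BICHTELER--DELLACHERIE THEOREM\\ BEYOND SEMIMARTINGALES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}

This paper concerns the stochastic processes against which every adapted process of bounded $q$-variation can be integrated. For $q\ne2$ we prove that each of them is the sum of a local martingale and a process of bounded $p$-variation, where $p^{-1}+q^{-1}=1$. For $q=2$ we prove that this is false.

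Fix $0<T<\infty$. Let $\Lambda[0,T]$ be the class of nested sequences $\lambda=\{\lambda_m\colon m\ge1\}$ of finite partitions of $[0,T]$ with dense union. For functions $g,f$ and a partition $\kappa=\{0=t_0<\dots<t_n=T\}$, put
$$
S_{LC}(g,f;\kappa):=\sum_{i=0}^{n-1}g(t_i)[f(t_{i+1})-f(t_i)],\qquad
s_p(f;\kappa):=\sum_{i=0}^{n-1}|f(t_{i+1})-f(t_i)|^p .
$$
The \emph{$p$-variation} of $f$ is $v_p(f):=\sup_\kappa s_p(f;\kappa)$, and its \emph{index} is $\upsilon(f):=\inf\{p\ge1\colon v_p(f)<\infty\}$. A process has bounded $p$-variation if $v_p$ is finite for almost all its sample functions.

Throughout, $(\Omega,\F,\Pr)$ carries a filtration $\{\F_t\colon0\le t\le T\}$ satisfying the usual hypotheses, $X$ is a real-valued adapted {\cadlag} process, and $\lambda\in\Lambda[0,T]$ is fixed. We say that $X$ \emph{integrates} a process $H$ if the sums $S_{LC}(H,X;\lambda_m)$ converge in probability as $m\to\infty$. A \emph{decomposition} of $X$ is a representation
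$$
X=X(0)+M+A,\qquad M(0)=A(0)=0,
$$
in which $M$ is a {\cadlag} local martingale.

\paragraph*{Integrators and $(2-\epsilon)$-semimartingales.}
There are two classical reasons for these sums to converge: the martingale property, which leads to the It\^o integral, and regularity of sample functions, which leads to the integral of L.~C.~Young \cite{Y}. Norvai\v sa \cite[Section 4.3]{N} combined the two. He called $X$ a \emph{$p$-semimartingale}, $1\le p<2$, if it has a decomposition with $A$ of bounded $p$-variation, and a \emph{$(2-\epsilon)$-semimartingale} if this holds for some $p<2$. He proved that such a process integrates every adapted process of index $2$, and he extended It\^o's formula and the Dol\'eans exponential to this class. The same processes are the Young semimartingales of Friz and Zorin-Kranich \cite{FZ}.

For $p=1$ the decomposition is also necessary, by the theorem of Bichteler \cite{Bi} and Dellacherie \cite{D}. In the form given by Beiglb\"ock and Siorpaes \cite{BS}, a process which integrates all bounded adapted continuous processes along the dyadic partitions is a semimartingale. We prove that the decomposition remains necessary for the smaller classes of integrands in Young's theory.

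\begin{thm}\label{T1}
Let $1<q<\infty$, $q\ne2$, and $p^{-1}+q^{-1}=1$. If $X$ integrates all adapted continuous processes of bounded $q$-variation, then $X$ has a decomposition with $A$ of bounded $p$-variation.

Moreover, $X$ is a $(2-\epsilon)$-semimartingale if and only if, for some $q>2$, it integrates all adapted continuous processes of bounded $q$-variation.
\end{thm}

No moments of $X$ are assumed, and neither its jumps nor the filtration are restricted. If $q<2$, then $M$ also has bounded $p$-variation by L\'epingle's theorem \cite{Lep}. So in this range adaptedness does not improve on Young's exponent at all.

The next theorem with $r=2$ identifies all processes which integrate Norvai\v sa's class of integrands. They are the $(2-\epsilon)$-semimartingales in which $\epsilon$ is allowed to be random.

\begin{thm}\label{T2}
Let $1\le r<\infty$. The process $X$ integrates all adapted continuous processes $H$ with $\upsilon(H)\le r$ almost surely if and only if it has a decomposition with $\upsilon(A)<r/(r-1)$ almost surely. Here $1/0:=\infty$.
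\end{thm}

The exception $q=2$ in Theorem \ref{T1} cannot be removed.

\begin{thm}\label{T3}
In the filtration of a Brownian motion on $[0,1]$ there is an adapted continuous process $X$ with the following properties:
\begin{enumerate}
\item[$(a)$] for every $\lambda\in\Lambda[0,1]$, $X$ integrates all adapted continuous processes of bounded $2$-variation;
\item[$(b)$] $s_2(X;\lambda_m)\to\infty$ in probability along the dyadic partitions. Consequently, $X$ has no decomposition with $A$ of bounded $2$-variation.
\end{enumerate}
\end{thm}

\paragraph*{The exact duality.}
The first assertion of Theorem \ref{T1} has no converse with the same exponents, because Young's inequality fails when $p^{-1}+q^{-1}=1$ \cite{Y}. A small change of the functional gives an equivalence. For a function $f$ on a subset of the line and $\delta\ge0$, the \emph{truncated variation} is
$$
\TV^\delta(f):=\sup\sum_{i}\big(|f(s_{i+1})-f(s_i)|-\delta\big)^+,
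$$
where the supremum is over finite increasing sequences in the domain of $f$. For $1<p<\infty$ let
$$
w_p(f):=p(p-1)\int_0^\infty\delta^{p-2}\,\TV^\delta(f)\,d\delta .
$$
Taking the supremum outside this integral would give $v_p(f)$. We have $v_p\le w_p$, and $w_p(f)$ is finite whenever $\upsilon(f)<p$ (Lemma \ref{basic}).

A \emph{strategy} on a partition $\lambda_m=\{t_0<\dots<t_n\}$ is a sequence $h=(h_0,\dots,h_{n-1})$ of bounded random variables with $h_i$ being $\F_{t_i}$-measurable. We put $h_{-1}:=0$ and compute $v_1(h)$, $\TV^\delta(h)$ and $w_q(h)$ from the sequence $(h_{-1},\dots,h_{n-1})$. The gain of $h$ is
$$
S(h,X):=\sum_{i=0}^{n-1}h_i[X(t_{i+1})-X(t_i)].
$$
Repeating entries turns $h$ into a strategy on $\lambda_{m+1}$ and changes none of these quantities. Thus the strategies on all the $\lambda_m$ form a vector space $\St$.

\begin{thm}\label{T4}
Let $1<p<\infty$, $p\ne2$, and $p^{-1}+q^{-1}=1$. The following statements about $X$ are equivalent:
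\begin{enumerate}
\item[$(a)$] $X$ integrates all adapted {\cadlag} processes $H$ with $w_q(H)<\infty$ almost surely;
\item[$(b)$] for each adapted continuous $H$ with $w_q(H)\le1$, the sequence $S_{LC}(H,X;\lambda_m)$ is bounded in probability;
\item[$(c)$] the set $\{S(h,X)\colon h\in\St,\ w_q(h)\le1\}$ is bounded in probability;
\item[$(d)$] $X$ has a decomposition with $w_p(A)<\infty$ almost surely.
\end{enumerate}
\end{thm}

The Bichteler--Dellacherie theorem is the formal endpoint $p=1$, $q=\infty$, at which $w_p$ becomes the total variation and $w_q^{1/q}$ becomes the oscillation.

\paragraph*{Change of filtration and transaction costs.}
The two parts of a decomposition need not be adapted to a smaller filtration, whereas the property of being an integrator is inherited. This extends Stricker's theorem \cite{S}, and also Jacod's theorem on mixtures (see \cite[Section II.2]{P}).

\begin{cor}\label{C5}
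Let $1<p<\infty$ and $p\neq2$.
\begin{enumerate}
\item[$(a)$] Let $X$ be adapted to a smaller filtration satisfying the usual hypotheses. If $X$ is a $(2-\epsilon)$-semimartingale, then it remains one in the smaller filtration. The same is true of property $(d)$ of Theorem {\rm\ref{T4}}.
\item[$(b)$] Let $\Pr=\sum_nc_n\Pr_n$ with probabilities $\Pr_n$ and weights $c_n>0$. If property $(d)$ holds under each $\Pr_n$, in the filtration completed for $\Pr_n$, then it holds under $\Pr$.
\end{enumerate}
\end{cor}

The core of the proofs is an inequality with a financial meaning. Suppose that each $X(t)$ is integrable, and let
$$
D(\delta):=\sup\big\{E[S(h,X)-\delta v_1(h)]\colon h\in\St,\ |h_i|\le1\big\},\qquad\delta>0 .
$$
If $X$ is a stock price, this is the best expected profit from holding at most one share, long or short, when each share traded costs $\delta$.

\begin{thm}\label{T6}
Let $1<p<\infty$, $p\ne2$, and let each $X(t)$ be integrable. There is a constant $C$ depending only on $p$ such that
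$$
C^{-1}\int_0^\infty\delta^{p-2}D(\delta)\,d\delta\ \le\ \inf_M E\,w_p(X-M)\ \le\ C\int_0^\infty\delta^{p-2}D(\delta)\,d\delta,
$$
where the infimum is over all {\cadlag} martingales.
\end{thm}

\paragraph*{Earlier work and the method.}
Sums of a martingale and a remainder of unbounded variation were studied by F\"ollmer \cite{F}, and integration for such processes by Bertoin \cite{Be}. Decomposition theorems were obtained by stochastic sewing in L\^e \cite{Le}, in Friz, Hocquet and L\^e \cite{FHL}, and for processes with jumps in Dause, Friz and Pieper \cite{DFP}. Those theorems assume moment bounds for increments and conditional increments. Regularity of sample functions then comes from a Kolmogorov criterion, with a loss in the exponent. We know of no earlier result which derives a decomposition from the existence of the integral when $q<\infty$.

Several of our tools are borrowed. Functionals like $w_p$ occur in the interpolation theory of Bergh and Peetre \cite{BP} and in the work of Picard \cite{Pi}. The use of truncated variation in Young integration is due to {\L}ochowski \cite{Lo}. The recursion in Lemma \ref{shadow} was used by K\"uhn and Molitor \cite{KM} to place a semimartingale between a bid and an ask price. The change of probability follows the classical proof of the Bichteler--Dellacherie theorem, and the use of uniform boundedness follows \cite{BS}.

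The main new step is to let the cost $\delta$ run through all scales. For each $\delta$ we approximate $X$ within $\delta$ by a process whose drift has mean variation at most $D(\delta)$. The martingale parts of these approximations converge as $\delta\to0$ if $p<2$, and as $\delta\to\infty$ if $p>2$. In both cases the limit is the required martingale.

\section{Truncated variation and the Young integral}

We write $\|f\|$ for the supremum norm, $\osc(f)$ for the oscillation, and $w_p(f;J)$ for $w_p$ of the restriction of $f$ to a set $J$. The letter $C$ denotes constants depending only on the exponents. The exponents $p,q\in(1,\infty)$ are always conjugate, and for $k\in\mathbb Z$,
$$
\delta_k:=2^{-k},\qquad\eta_k:=\delta_k^{p-1},\qquad\text{so that}\quad\eta_k^{q-1}=\delta_k .
$$

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item[$(a)$] $\TV^{\delta+\eta}(f+g)\le\TV^\delta(f)+\TV^\eta(g)$ for $\delta,\eta\ge0$. Also $\TV^0=v_1$, and $\TV^\delta(f)=0$ if $\osc(f)\le\delta$.
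\item[$(b)$] $w_p$ is convex and lower semicontinuous under pointwise convergence, and $w_p^{1/p}$ is a seminorm on the space where it is finite.
\item[$(c)$] $v_p(f)\le w_p(f)\le\frac{p(p-1)}{p-r}\,v_r(f)^{p/r}$ for $1\le r<p$.
\item[$(d)$] For $c>0$ and $0<\rho<1$, the quantities $w_p(f)$ and $\sum_{k\in\mathbb Z}\rho^{k(p-1)}\TV^{c\rho^k}(f)$ are comparable, with constants depending only on $p,c,\rho$.
\item[$(e)$] If $f$ is {\cadlag} on $[0,T]$, then $w_p(f;\lambda_m)\uparrow w_p(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement $(a)$ is immediate from the definition. The functional $\TV^\delta$ is a supremum of convex continuous functionals. Together with Fatou's lemma, this gives the first part of $(b)$. A change of variable gives $w_p(cf)=|c|^pw_p(f)$, so $w_p^{1/p}$ is the gauge of a symmetric convex set.

The first inequality in $(c)$ follows from the identity $u^p=p(p-1)\int_0^\infty\delta^{p-2}(u-\delta)^+d\delta$. For the second, $(u-\delta)^+\le u^r\delta^{1-r}$ gives $\TV^\delta(f)\le v_r(f)\delta^{1-r}$, and $\TV^\delta(f)=0$ for $\delta\ge v_r(f)^{1/r}$. Statement $(d)$ holds because $\TV^\delta$ is nonincreasing in $\delta$. Statement $(e)$ follows from right-continuity and monotone convergence.
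\end{proof}

Let $f$ be a {\cadlag} function or a finite sequence, indexed from $0$, and let $\delta>0$. Put $\tau_0:=0$, $\tau_{j+1}:=\inf\{t>\tau_j\colon|f(t)-f(\tau_j)|>\delta\}$, and $f^{(\delta)}:=f(\tau_j)$ on $[\tau_j,\tau_{j+1})$. Here and below $\inf\emptyset:=\infty$. The step function $f^{(\delta)}$ has finitely many jumps. Each has size $u\ge\delta$, and so $u\le2(u-\delta/2)$. Therefore
\begin{equation}\label{approx}
\|f-f^{(\delta)}\|\le\delta,\qquad v_1(f^{(\delta)})\le2\,\TV^{\delta/2}(f).
\end{equation}
We also use summation by parts in the form
\begin{equation}\label{parts}
S(h,f)=\sum_{i=0}^{n-1}(h_i-h_{i-1})[f(T)-f(t_i)],\qquad\text{whence}\quad|S(h,f)|\le2v_1(h)\|f\| .
\end{equation}

The next lemma is a variant of the existence theorem of {\L}ochowski \cite{Lo}.

\begin{lem}\label{young}
If $f,g$ are {\cadlag}, $w_p(f)<\infty$ and $w_q(g)<\infty$, then $S_{LC}(g,f;\lambda_m)$ converges as $m\to\infty$.
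\end{lem}

\begin{proof}
We may assume that $f(0)=g(0)=0$. Let $f_k:=f^{(\delta_{k+1})}-f^{(\delta_k)}$ and $g_l:=g^{(\eta_{l+1})}-g^{(\eta_l)}$. These functions vanish for large negative indices, and $\|f_k\|\le2\delta_k$, $\|g_l\|\le2\eta_l$. Thus $f=\sum_kf_k$, $g=\sum_lg_l$ and
\begin{equation}\label{double}
S_{LC}(g,f;\lambda_m)=\sum_{k,l}S_{LC}(g_l,f_k;\lambda_m).
\end{equation}
Bound the term with indices $k,l$ by $2\eta_lv_1(f_k)$ if $l\ge k$, and by $4\delta_kv_1(g_l)$ if $l<k$, using \eqref{parts}. These bounds do not depend on $m$. By \eqref{approx} and Lemma \ref{basic}$(d)$, their sum is at most
$$
C\sum_k\eta_kv_1(f_k)+C\sum_l\delta_lv_1(g_l)\le C\,[w_p(f)+w_q(g)].
$$
Each term of \eqref{double} converges to the finite sum $\sum_tg_l(t-)[f_k(t)-f_k(t-)]$. Dominated convergence completes the proof.
\end{proof}

\begin{lem}\label{super}
Let $h=\sum_k\eta_kh^k$ be a finite sum, where $h^k\in\St$ and $|h^k_i|\le1$. Then
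$$
w_q(h)\le C_1\sum_k\eta_k\delta_k\,v_1(h^k),
$$
where $C_1$ depends only on $p$.
\end{lem}

\begin{proof}
The oscillation of $\sum_{k>l}\eta_kh^k$ is at most $c\eta_l$, where $c:=2/(2^{p-1}-1)$. Hence $\TV^{c\eta_l}(h)\le\sum_{k\le l}\eta_kv_1(h^k)$ by Lemma \ref{basic}$(a)$. Multiply by $\eta_l^{q-1}=\delta_l$, sum over $l$, and apply Lemma \ref{basic}$(d)$ with the exponent $q$.
\end{proof}

The last lemma of this section is the stopping argument behind L\'epingle's inequality (cf.\ Pisier and Xu \cite{PX}).

\begin{lem}\label{jump}
If $N_0=0,N_1,\dots,N_n$ is a square integrable martingale, then $E\,\TV^{2\delta}(N)\le\delta^{-1}EN_n^2$.
\end{lem}

\begin{proof}
The times $\tau_j$ which define $N^{(\delta)}$ are stopping times, and each jump of $N^{(\delta)}$ has size at least $\delta$. Thus
$$
\TV^{2\delta}(N)\le v_1(N^{(\delta)})\le\delta^{-1}\sum_j(N_{\tau_{j+1}\wedge n}-N_{\tau_j\wedge n})^2 .
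$$
The last sum has mean $EN_n^2$ by optional sampling.
\end{proof}

\section{Transaction costs and the decomposition in the mean}

In this section each $X(t)$ is integrable. Lemmas \ref{test} and \ref{shadow} and Proposition \ref{mean} do not use the usual hypotheses, so they can later be applied under any probability $Q\ll\Pr$. The function $D$ is nonnegative and nonincreasing. Let
$$
d_k:=\eta_kD(\delta_k),\qquad I:=\sum_{k\in\mathbb Z}d_k .
$$
Then $I$ is comparable to the integral in Theorem \ref{T6}.

\begin{lem}\label{test}
If $E[S(h,X)-w_q(h)]\le K$ for all $h\in\St$, then $I\le CK$.
\end{lem}

\begin{proof}
Take finitely many strategies $h^k$ bounded by $1$, and choose $c>0$ with $c^{q-1}C_1=1$. Apply the hypothesis to $h=c\sum_k\eta_kh^k$. By Lemma \ref{super},
$$
c\sum_k\eta_kE\big[S(h^k,X)-\delta_kv_1(h^k)\big]\le K .
$$
Take the supremum over each $h^k$ separately, and then let the set of indices increase to $\mathbb Z$.
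\end{proof}

Fix a partition $\lambda_m=\{t_0<\dots<t_n\}$, and write $x_i:=X(t_i)$ and $E_i:=E[\,\cdot\,|\F_{t_i}]$. The process constructed next is the value of a Dynkin game, as in \cite[Section 2]{KM}.

\begin{lem}\label{shadow}
For each $\delta>0$ there is an adapted sequence $y_0,\dots,y_n$ such that
$$
|y_i-x_i|\le\delta,\qquad y_n=x_n,\qquad E\sum_{i=0}^{n-1}|E_iy_{i+1}-y_i|\le D(\delta).
$$
\end{lem}

\begin{proof}
Let $y_n:=x_n$. Recursively, let $y_i$ be the point of $[x_i-\delta,x_i+\delta]$ nearest to $E_iy_{i+1}$. Put $a_i:=E_iy_{i+1}-y_i$. If $a_i\ne0$, then $y_i-x_i=\delta\sgn a_i$.

Define a strategy by $h_i:=\sgn a_i$ if $a_i\ne0$, and $h_i:=h_{i-1}$ otherwise. A nonzero increment $h_i-h_{i-1}$ has the sign of $a_i$. Hence $(h_i-h_{i-1})(y_i-x_i)=\delta|h_i-h_{i-1}|$ for every $i$. Since $y_n=x_n$, identity \eqref{parts} gives $S(h,y-x)=-\delta v_1(h)$. Therefore
$$
E\sum_i|a_i|=E\sum_ih_ia_i=ES(h,y)=E[S(h,X)-\delta v_1(h)]\le D(\delta).\qedhere
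$$
\end{proof}

\begin{prop}\label{mean}
Let $p\ne2$ and $I<\infty$. There is an integrable $\F_T$-measurable random variable $\zeta$ such that the martingale $M(t):=E[\zeta|\F_t]$ satisfies
$$
E\,w_p(X-M;\lambda_m)\le CI\qquad\text{for all }m\ge1 .
$$
\end{prop}

\begin{proof}
First we work on one partition $\lambda_m$. Let $y^k$ be given by Lemma \ref{shadow} with $\delta=\delta_k$. Let $y^k=y^k_0+M^k+B^k$ be its Doob decomposition, where $M^k$ is a martingale and $M^k_0=B^k_0=0$. Then $Ev_1(B^k)\le D(\delta_k)$.

We compare two consecutive scales. The sequence $z:=y^k-y^{k-1}$ satisfies $|z_i|\le3\delta_k$ and $z_n=0$. Its martingale part is $N^k:=M^k-M^{k-1}$. Its drift $b_i:=E_iz_{i+1}-z_i$ satisfies $E\sum_i|b_i|\le2D(\delta_k)$. For each $i$,
$$
Ez_{i+1}^2=E(z_i+b_i)^2+E(N^k_{i+1}-N^k_i)^2\ge Ez_i^2+2Ez_ib_i+E(N^k_{i+1}-N^k_i)^2 .
$$
Summing over $i$ and using $z_n=0$, we obtain
\begin{equation}\label{energy}
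E(N^k_n)^2\le2E\sum_i|z_ib_i|\le12\,\delta_kD(\delta_k)=12\,\delta_k^{2-p}d_k .
\end{equation}

For $l\in\mathbb Z$ define
$$
\bar M:=M^l+\sum_{k>l}N^k\quad\text{if }p<2,\qquad\quad
\bar M:=M^l-\sum_{k\le l}N^k\quad\text{if }p>2 .
$$
Let $\gamma:=|1-p/2|>0$. In either case, $\delta_k^{1-p/2}=\delta_l^{1-p/2}2^{-\gamma|k-l|}$ for the indices $k$ in the sum. By \eqref{energy} the series converges in $L^2$. So $\bar M$ is a martingale with $\bar M_0=0$, and it does not depend on $l$. By the inequalities of Minkowski and Cauchy--Schwarz,
\begin{equation}\label{rate}
E(\bar M_n-M^l_n)^2\le C\,\delta_l^{2-p}\sum_k2^{-\gamma|k-l|}d_k .
\end{equation}
For each $l$,
$$
x-\bar M=(x-y^l)+(y^l_0+B^l)+(M^l-\bar M).
$$
The first term has oscillation at most $2\delta_l$. By Lemma \ref{basic}$(a)$,
$$
\TV^{4\delta_l}(x-\bar M)\le v_1(B^l)+\TV^{2\delta_l}(M^l-\bar M).
$$
Lemma \ref{jump} and \eqref{rate} now give
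$$
\delta_l^{p-1}E\,\TV^{4\delta_l}(x-\bar M)\le d_l+C\sum_k2^{-\gamma|k-l|}d_k .
$$
Summing over $l$ and using Lemma \ref{basic}$(d)$, we get
\begin{equation}\label{discrete}
E\,w_p(x-\bar M)\le CI .
\end{equation}

Now let the partition vary, and let $\zeta_m$ be the terminal value of the martingale $\bar M$ constructed on $\lambda_m$. By \eqref{discrete} and Lemma \ref{basic}$(c)$, the variables $X(T)-X(0)-\zeta_m$ are bounded in $L^p$. By reflexivity and Mazur's lemma, there are convex combinations $\zeta'_j$ of $\zeta_j,\zeta_{j+1},\dots$ which converge in $L^1$ to some $\zeta$.

Fix $m$. Since $w_p$ is convex and does not increase under restriction, \eqref{discrete} gives
$$
E\,w_p\big(X-E[\zeta'_j|\F_\cdot];\lambda_m\big)\le CI\qquad\text{for }j\ge m .
$$
Along a subsequence, $E[\zeta_j'|\F_t]\to E[\zeta|\F_t]$ almost surely for all $t\in\lambda_m$. Lower semicontinuity and Fatou's lemma complete the proof.
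\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
The second inequality follows from Proposition \ref{mean} and Lemma \ref{basic}$(e)$, applied to a {\cadlag} version of $M$.

For the first inequality, let $M$ be any {\cadlag} martingale, let $A:=X-M$, and let $h\in\St$ be bounded by $1$. By \eqref{approx} and \eqref{parts},
$$
S(h,A)=S(h,A^{(\delta/2)})+S(h,A-A^{(\delta/2)})\le2\,\TV^{\delta/4}(A)+\delta v_1(h).
$$
Since $ES(h,M)=0$, it follows that $D(\delta)\le2E\,\TV^{\delta/4}(A)$. Integration against $\delta^{p-2}d\delta$ completes the proof.
\end{proof}

\section{Characterization of integrators}

We now drop the integrability assumption. For given $q$, $\epsilon\in(0,1/4)$ and $K<\infty$, consider the condition
\begin{equation}\label{tight}
\Pr(|S(h,X)|>K)\le\epsilon\qquad\text{for all }h\in\St\text{ with }w_q(h)\le1 .
\end{equation}

\paragraph*{From Riemann sums to strategies.}
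A sequence of exponents is allowed in the next lemma, so that it serves for both Theorems \ref{T2} and \ref{T4}.

\begin{lem}\label{ubp}
Let $q_1\ge q_2\ge\cdots$ be numbers in $(1,\infty)$. Let $\mathcal E$ be the space of adapted continuous processes $H$ such that $H(0)=0$ and each $w_{q_j}(H)$ is essentially bounded. Suppose that $S_{LC}(H,X;\lambda_m)$, $m\ge1$, is bounded in probability for each $H\in\mathcal E$. Then for each $\epsilon$ there are $j$ and $K$ such that \eqref{tight} holds with $q=q_j$.
\end{lem}

\begin{proof}
Let $\|H\|_j:=\operatorname{ess\,sup}w_{q_j}(H)^{1/q_j}$. By Lemma \ref{basic}$(c)$, each of these norms dominates the uniform norm and, up to a constant, the preceding norms. By lower semicontinuity they make $\mathcal E$ a Fr\'echet space.

The maps $H\mapsto S_{LC}(H,X;\lambda_l)$ are linear and continuous from $\mathcal E$ to $L^0(\Pr)$, and they are pointwise bounded. By the Banach--Steinhaus theorem \cite[Theorem 2.6]{R} they are equicontinuous. So there are $j$ and $K$ such that
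\begin{equation}\label{equi}
\Pr(|S_{LC}(H,X;\lambda_l)|>K)\le\epsilon\qquad\text{for all $l$ and all $H\in\mathcal E$ with }\|H\|_j\le1 .
\end{equation}

Let $h$ be a strategy on $\lambda_m=\{t_i\}$ with $w_{q_j}(h)\le1$, and let $0<\theta<\min_i(t_{i+1}-t_i)$. Put
$$
H_u(t):=\sum_i(h_i-h_{i-1})1_{\{t\ge t_i+u\}},\qquad H^\theta:=\frac1\theta\int_0^\theta H_u\,du .
$$
The process $H^\theta$ is adapted and continuous, $H^\theta(0)=0$, and $v_1(H^\theta)\le v_1(h)$. Hence $H^\theta\in\mathcal E$. For $0<u<\theta$, the function $H_u$ runs through the values $h_{-1},\dots,h_{n-1}$ in order. Jensen's inequality therefore gives $\TV^\delta(H^\theta)\le\TV^\delta(h)$, and so $\|H^\theta\|_j\le1$. Also,
$$
S_{LC}(H_u,X;\lambda_l)=\sum_i(h_i-h_{i-1})[X(T)-X(s_i)],
$$
where $s_i$ is the first point of $\lambda_l$ in $[t_i+u,T]$. By right-continuity of $X$ and \eqref{parts}, $S_{LC}(H^\theta,X;\lambda_l)\to S(h,X)$ almost surely as $\theta\to0$ and $l\to\infty$. Thus \eqref{tight} follows from \eqref{equi} by Fatou's lemma.
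\end{proof}

\paragraph*{Change of probability.}
To apply Lemma \ref{test}, we replace the constraint $w_q(h)\le1$ by a penalty.

\begin{lem}\label{penalty}
If \eqref{tight} holds, then there is $K'<\infty$ such that $\Pr(S(h,X)-w_q(h)>K')\le\epsilon$ for all $h\in\St$.
\end{lem}

\begin{proof}
For a strategy $h$ and a stopping index $\sigma$, let $h^\sigma_i:=h_i1_{\{i<\sigma\}}$. This sequence is the difference of $h$ stopped at $\sigma-1$ and a single step of height $h_{\sigma-1}$. By Lemma \ref{basic}$(b)$ and $(c)$,
\begin{equation}\label{cut}
w_q(h^\sigma)^{1/q}\le2\,w_q(h_{-1},\dots,h_{\sigma-1})^{1/q}.
\end{equation}

Fix $a\in(1/q,1)$ and $h\in\St$. Let $J_i$ be the least integer $j\ge0$ such that $w_q(h_{-1},\dots,h_i)\le2^j$. The sequence $J_i$ is adapted and nondecreasing. Define a strategy $g$ by
$$
g_i:=2^{-aJ_i}h_i=\sum_{j\ge0}\big(2^{-aj}-2^{-a(j+1)}\big)\,h_i1_{\{J_i\le j\}} .
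$$
By \eqref{cut}, $w_q(g)^{1/q}\le c_0:=2\sum_{j\ge0}2^{-(a-1/q)j}$.

Let $G_i:=\sum_{l<i}g_l[X(t_{l+1})-X(t_l)]$. Let $\sigma$ be the first $i$ with $|G_i|>2c_0K$, or $n$ if there is none. Then $S(g^\sigma,X)=G_\sigma$ and $w_q(g^\sigma)^{1/q}\le2c_0$. By \eqref{tight}, $\max_i|G_i|\le2c_0K$ with probability at least $1-\epsilon$. On this event, summation by parts with the nondecreasing weights $2^{aJ_i}$ gives
$$
|S(h,X)|=\Big|\sum_i2^{aJ_i}(G_{i+1}-G_i)\Big|\le4c_0K\,2^{aJ_{n-1}}\le4c_0K\,(1+2w_q(h))^a .
$$
Since $a<1$, we may take $K':=\sup_{w\ge0}\{4c_0K(1+2w)^a-w\}$.
\end{proof}

\begin{prop}\label{local}
Let $p\ne2$, and let \eqref{tight} hold. Then there is a semimartingale $Y$ such that $\Pr(w_p(X-Y)=\infty)\le4\epsilon$.
\end{prop}

\begin{proof}
Choose $R$ so that $\Omega_0:=\{\|X\|\le R\}$ has probability at least $1-\epsilon$. Let $\mathcal Z$ be the set of $\F_T$-measurable $Z$ with $0\le Z\le1_{\Omega_0}$ and $EZ\ge1-2\epsilon$. It is convex and weakly compact in $L^2$.

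For $h\in\St$, the variable $\xi_h:=S(h,X)-w_q(h)$ is bounded on $\Omega_0$. The function $E[Z\xi_h]$ is concave in $h$, and it is linear and weakly continuous in $Z$. Under these conditions the minimax theorem of Fan \cite{Fan} gives the equality in
$$
\min_{Z\in\mathcal Z}\,\sup_{h\in\St}E[Z\xi_h]=\sup_{h\in\St}\,\min_{Z\in\mathcal Z}E[Z\xi_h]\le K' .
$$
The inequality holds because, by Lemma \ref{penalty}, the indicator of $\Omega_0\cap\{\xi_h\le K'\}$ belongs to $\mathcal Z$.

Let $Z$ be a minimizer, and let $dQ:=(Z/EZ)\,d\Pr$. Under $Q$ the process $X$ is bounded, and $E_Q\xi_h\le2K'$ for all $h$. By Lemma \ref{test} and Proposition \ref{mean}, there is $\zeta\in L^1(Q)$ such that
\begin{equation}\label{underQ}
\sup_mE_Q\,w_p\big(X-E_Q[\zeta|\F_\cdot];\lambda_m\big)<\infty .
\end{equation}

Let $Z(t)$ and $L(t)$ be {\cadlag} versions of the $\Pr$-martingales $E[Z|\F_t]$ and $E[Z\zeta|\F_t]$. Put
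$$
Y(t):=\frac{L(t)}{Z(t)\vee\frac12},\qquad\Gamma:=\big\{\inf_tZ(t)>\tfrac12\big\}.
$$
The denominator is a submartingale bounded away from zero, so $Y$ is a $\Pr$-semimartingale. Doob's maximal inequality for $1-Z(t)$ gives $\Pr(\Gamma)\ge1-4\epsilon$.

By Bayes' formula, $Y(t)=E_Q[\zeta|\F_t]$ holds $Q$-almost surely on $\Gamma$ for each $t$. Thus \eqref{underQ} and Lemma \ref{basic}$(e)$ give $E_Q[1_\Gamma\, w_p(X-Y)]<\infty$. Since $Z=Z(T)>1/2$ on $\Gamma$, we conclude that $w_p(X-Y)<\infty$ holds $\Pr$-almost surely on $\Gamma$.
\end{proof}

\begin{lem}\label{paste}
Let $1<p_n<\infty$, and let $Y_n$ be semimartingales such that $\Pr(w_{p_n}(X-Y_n)=\infty)\to0$. Then $X$ has a decomposition such that, almost surely, $w_{p_n}(A)<\infty$ for some $n=n(\omega)$.
\end{lem}

\begin{proof}
Choose constants $c_n$ with $\Pr(w_{p_n}(X-Y_n)>c_n)\to0$. The process $w_{p_n}(X-Y_n;[0,t])$ is nondecreasing. It is adapted, because it can be computed from the rational points and $t$. Hence
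$$
\rho_n:=\inf\{t\in[0,T]\colon w_{p_n}(X-Y_n;[0,t])>c_n\}
$$
is a stopping time. Let $\sigma_0:=0$ and $\sigma_n:=\rho_1\vee\dots\vee\rho_n$. Almost surely, $\sigma_n=\infty$ for all large $n$. Put
$$
Y:=\sum_{n\ge1}Y_n1_{[\sigma_{n-1},\sigma_n)} .
$$
The $n$th partial sum is a semimartingale, and it agrees with $Y$ on $[0,\sigma_n)$. Since the semimartingale property is prelocal \cite[Theorem II.6]{P}, $Y$ is a semimartingale. Write $Y=Y(0)+M+V$, where $M$ is a local martingale, $V$ has bounded variation and $M(0)=V(0)=0$.

If $[\sigma_{n-1},\sigma_n)$ is nonempty, then $\sigma_n=\rho_n$, and so $w_{p_n}(X-Y_n)$ over this interval is at most $c_n$. Extending a bounded function $f$ by zero outside an interval adds at most $2(\|f\|-\delta)^+$ to $\TV^\delta$. Hence $(X-Y_n)1_{[\sigma_{n-1},\sigma_n)}$ has finite $w_{p_n}$ on $[0,T]$.

Up to a constant, $A:=X-X(0)-M$ is the sum of $V$ and finitely many of these functions. By Lemma \ref{basic}$(b)$ and $(c)$, $w_p(A)<\infty$, where $p$ is the largest of the exponents involved.
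\end{proof}

\paragraph*{Proofs of the main results.}
We can now prove the characterizations stated in the introduction.

\begin{proof}[Proof of Theorem \ref{T4}]
The implication $(a)\Rightarrow(b)$ is clear. The implication $(b)\Rightarrow(c)$ is Lemma \ref{ubp} with all $q_j=q$. If $(c)$ holds, then for every $\epsilon$ condition \eqref{tight} holds with some $K$. Proposition \ref{local} and Lemma \ref{paste} with all $p_n=p$ then give $(d)$.

Suppose that $(d)$ holds, and let $H$ be as in $(a)$. The sums $S_{LC}(H,M;\lambda_m)$ converge in probability to the It\^o integral of $H_-$ with respect to $M$ \cite[Theorem II.21]{P}. The sums $S_{LC}(H,A;\lambda_m)$ converge almost surely by Lemma \ref{young}. Thus $(a)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $v_q\le w_q$, the hypothesis of the first assertion implies statement $(b)$ of Theorem \ref{T4}. Hence $X$ has a decomposition with $v_p(A)\le w_p(A)<\infty$. If $q>2$, then $p<2$, and so $X$ is a $(2-\epsilon)$-semimartingale.

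Conversely, let $X$ be an $r$-semimartingale with $r<2$. Choose $r<p<2$ and $2<s<q$. By Lemma \ref{basic}$(c)$, $w_p(A)<\infty$, and $v_s(H)<\infty$ implies $w_q(H)<\infty$. By Theorem \ref{T4}, $X$ integrates all adapted continuous processes of bounded $s$-variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the decomposition exists, and let $\upsilon(H)\le r$. For almost every $\omega$ choose $p$ with $\upsilon(A)<p<r/(r-1)$. Then $q>r$, so $w_p(A)$ and $w_q(H)$ are finite, and Lemma \ref{young} applies. The sums for $M$ converge as before.

Conversely, choose $q_j\downarrow r$ with $q_j>r$ and $q_j\ne2$. Every $H$ in the space $\mathcal E$ of Lemma \ref{ubp} has $\upsilon(H)\le r$, so that lemma applies. Together with Proposition \ref{local}, it yields semimartingales $Y_n$ and exponents $p_n<r/(r-1)$ such that $\Pr(w_{p_n}(X-Y_n)=\infty)\to0$. Lemma \ref{paste} gives the required decomposition.
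\end{proof}

In Theorem \ref{T2} with $r=2$ it is enough to test integrands of index exactly $2$, as in \cite{N}. Indeed, fix a continuous function $f$ of index $2$, and let $\upsilon(H)\le2$. The events $\{\upsilon(H+cf)<2\}$ are disjoint for different $c$. So one of them with $c\ne0$ is null, and we can write $H=(H+cf)-cf$.

\begin{proof}[Proof of Corollary \ref{C5}]
Integrands adapted to the smaller filtration are adapted to the larger one. Hence $(a)$ follows from Theorems \ref{T1} and \ref{T4}. A set of random variables which is bounded in probability under each $\Pr_n$ is bounded in probability under $\Pr$. Hence $(b)$ follows from the equivalence of $(c)$ and $(d)$ in Theorem \ref{T4}.
\end{proof}

\section{Non-existence of a decomposition for $q=2$}

In this section we prove Theorem \ref{T3}. The process $X$ will be a sum of bumps, each of which follows a large Brownian increment and then drifts back to zero. The bumps are rare enough that integrands of bounded $2$-variation gain little from the drifts. The increments are large enough that the covariations with the Brownian motion have an infinite sum.

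\paragraph*{The construction.}
Let $B$ be a standard Brownian motion on $[0,1]$, and let $\xi$ be a standard normal variable. For $k\ge3$ choose $r_k>0$ so that the function
$$
\phi_k(x):=\sgn(x)\min\{1,(|x|-r_k)^+\}\qquad\text{satisfies}\qquad E|\phi_k(\xi)|=\pi_k:=\frac1{k(\log k)^{3/2}} .
$$
This is possible by continuity, since $\pi_k<\Pr(|\xi|>1)$. As $\Pr(|\xi|>1+\sqrt{\log k})=k^{-1/2+o(1)}$, we have $r_k\ge\sqrt{\log k}$ for large $k$. Also $E[\xi\phi_k(\xi)]\ge r_k\pi_k$. Therefore
\begin{equation}\label{series}
\sum_k\pi_k<\infty\qquad\text{and}\qquad\sum_kE[\xi\phi_k(\xi)]=\infty .
\end{equation}

Let $J=[a,b)$ be a dyadic interval of length $2^{-k}$. Denote its left and right halves by $J'$ and $J''$, and their length by $\ell$. Put
$$
\xi_J:=\ell^{-1/2}[B(a+\ell)-B(a)],\qquad U_J:=\ell^{1/2}\phi_k(\xi_J),
$$
$$
M_J(t):=E[U_J|\F_t],\qquad V_J(t):=U_J\,\ell^{-1}\,|J''\cap[0,t]|,\qquad R_J:=M_J-V_J .
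$$
Since $\phi_k$ is odd, $EU_J=0$. By Clark's formula, $M_J(t)=\int_0^t\theta_J\,dB$, where
$$
\theta_J(s)=1_{J'}(s)\,E[\phi_k'(\xi_J)|\F_s]\in[0,1].
$$
The process $R_J$ is a continuous semimartingale which vanishes outside $(a,b)$, and $|R_J|\le\ell^{1/2}$. Define
$$
R_k:=\sum_{|J|=2^{-k}}R_J,\qquad X:=\sum_{k\ge3}R_k .
$$
The series converges uniformly, so $X$ is adapted and continuous.

\begin{proof}[Proof of Theorem \ref{T3}$(a)$]
Let $\lambda\in\Lambda[0,1]$, and let $H$ be adapted and continuous with $v_2(H)<\infty$. Stopping $H$ when its $2$-variation exceeds a large constant, and then rescaling, we may assume that $v_2(H)\le1$.

For $\lambda_m=\{t_i\}$ let $H^m:=H(t_i)$ on $(t_i,t_{i+1}]$, and $H^m(0):=H(0)$. Let $o_J$ be the oscillation of $H^m$ on the closure of $J$. Since $v_2(H^m)\le1$,
\begin{equation}\label{disjoint}
\sum_Jo_J^2\le1\qquad\text{for every family of disjoint dyadic intervals.}
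\end{equation}
As $R_J(a)=R_J(b)=0$,
\begin{equation}\label{split}
S_{LC}(H,R_J;\lambda_m)=\int_a^b[H^m-H^m(a)]\,\theta_J\,dB-\int_a^b[H^m-H^m(a)]\,dV_J .
\end{equation}
By It\^o's isometry and \eqref{disjoint}, the sum of the stochastic integrals over all $J$ of length $2^{-k}$ has $L^2$ norm at most $2^{-k/2}$.

The second integral in \eqref{split} is at most $o_J\ell^{1/2}|\phi_k(\xi_J)|$ in absolute value. The sum of these bounds over all $J$ of length less than $2^{-N}$ is at most $\sqrt2\int_0^1FG_N\,dt$, where
$$
F(t):=\sup_{J\ni t}o_J|J|^{-1/2},\qquad
G_N(t):=\sum_{k>N}\ \sum_{|J|=2^{-k}}|\phi_k(\xi_J)|\,1_{J''}(t).
$$
The set $\{F>u\}$ is the disjoint union of the maximal dyadic intervals with $|J|<o_J^2/u^2$. By \eqref{disjoint} its measure is at most $u^{-2}$, and hence $\int_0^1F^{3/2}dt\le4$.

For fixed $t$, the intervals $J'$ with $t\in J''$ are disjoint, and there is at most one of each length. So $G_N(t)$ is a sum of independent variables with values in $[0,1]$, whose means add up to at most $\mu_N:=\sum_{k>N}\pi_k$. It follows that $EG_N(t)^3\le\mu_N+3\mu_N^2+\mu_N^3$. By H\"older's inequality,
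$$
\sup_mE\Big|S_{LC}\Big(H,\sum_{k>N}R_k;\lambda_m\Big)\Big|\le\sum_{k>N}2^{-k/2}+C\,(\mu_N+3\mu_N^2+\mu_N^3)^{1/3}.
$$
By \eqref{series}, the right side tends to zero as $N\to\infty$. Each finite sum $\sum_{k\le N}R_k$ is a semimartingale, and so it integrates $H$. Thus $S_{LC}(H,X;\lambda_m)$ is a Cauchy sequence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}$(b)$]
Let $\lambda_m=\{t_i=i2^{-m}\colon0\le i\le2^m\}$, and put
$$
\langle f\rangle_m:=\sum_i[f(t_{i+1})-f(t_i)][B(t_{i+1})-B(t_i)].
$$
For $k\ge m$ the process $R_k$ vanishes on $\lambda_m$. Let $k<m$ and $|J|=2^{-k}$, so that the endpoints of $J'$ and $J''$ belong to $\lambda_m$. Orthogonality of martingale increments gives
$$
E\langle M_J\rangle_m=E[U_JB(1)]=\ell\,E[\xi\phi_k(\xi)].
$$
Since $U_J$ is independent of the increments of $B$ on $J''$, we have $E\langle V_J\rangle_m=0$. By \eqref{series},
$$
E\langle X\rangle_m=\frac12\sum_{3\le k<m}E[\xi\phi_k(\xi)]\to\infty .
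$$

Next we bound the variance. Since $|\theta_J|\le1$ and $\ell\ge2^{-m}$, each increment of $R_J$ over an interval of $\lambda_m$ has $L^4$ norm at most $C2^{-m/2}$. Hence $\langle R_J\rangle_m$ has $L^2$ norm at most $C2^{-k}$. For fixed $k$ these $2^k$ variables are independent, so the variance of $\langle R_k\rangle_m$ is at most $C2^{-k}$. Adding the standard deviations, we see that the variance of $\langle X\rangle_m$ is bounded in $m$.

Thus $\langle X\rangle_m\to\infty$ in probability. Since $\langle X\rangle_m^2\le s_2(X;\lambda_m)\,s_2(B;\lambda_m)$ and $s_2(B;\lambda_m)\to1$, also $s_2(X;\lambda_m)\to\infty$ in probability. A decomposition with $v_2(A)<\infty$ would give $s_2(X;\lambda_m)\le2s_2(M;\lambda_m)+2v_2(A)$, which is bounded in probability. So no such decomposition exists.
\end{proof}

\section{Concluding remarks}

The conditions on $A$ in Theorems \ref{T2} and \ref{T4} do not involve $\lambda$. So convergence of the Riemann sums for the whole class of integrands along one sequence in $\Lambda[0,T]$ implies convergence along every other.

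Two questions are not settled here. For a fixed $1<p<2$, the class of $p$-semimartingales contains the class described by Theorem \ref{T4} with the exponent $p$, and it is contained in the corresponding class for every larger exponent. We do not characterize it exactly. Also, Theorem \ref{T3} shows that at $q=2$ there are integrators which are not sums of a local martingale and a process of bounded $2$-variation, and we have no structural description of them.

\end{document}
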